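# The geometric Paley–Wiener theorem for the Dunkl transform

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove de Jeu's Paley–Wiener conjecture for every finite reflection group and every invariant compact convex set. The theorem holds for functions and for distributions, and for all regular complex multiplicities, not only those with $\operatorname{Re}k\ge0$. We determine all compact sets, convex or not, for which the Dunkl and Fourier transforms of distributions have the same image. We also prove Bang's formula in $L^p$ for arbitrary polynomials in the Dunkl operators when $\operatorname{Re}k\ge 0$. The main tool is a Volterra estimate for the reflection part of a Dunkl operator.

## 1. Introduction

### Setting

Let $R\subset\mathbb R^N$ be a reduced root system with $|\alpha|^2=2$ for all roots. It need not be crystallographic or span $\mathbb R^N$. Let $R_+$ be a positive system, $s_\alpha x=x-\langle\alpha,x\rangle\alpha$, and let $G$ be the group generated by the $s_\alpha$. The inner product is extended bilinearly to $\mathbb C^N$. For a $G$-invariant function $k:R\to\mathbb C$ put $\kappa=\sum_{\alpha\in R_+}|k_\alpha|$ and

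$$T_\xi=\partial_\xi+\sum_{\alpha\in R_+}k_\alpha\langle\alpha,\xi\rangle\Delta_\alpha ,$$

$$\Delta_\alpha f(x)=\frac{f(x)-f(s_\alpha x)}{\langle\alpha,x\rangle}=\int_0^1\partial_\alpha f(x-t\langle\alpha,x\rangle\alpha)\,dt. \tag{1}$$

These operators act on $C^\infty$, on the Schwartz space $\mathcal S$, and on the space $\mathcal O$ of smooth functions all of whose derivatives grow at most polynomially. We use the following known facts.

**(F1)** [Du, DJO, Op]. The $T_\xi$ commute and are $G$-equivariant. Call $k$ *regular* if their joint kernel on polynomials consists of the constants. The regular multiplicities form the complement of a proper analytic set, hence a connected open set, and include all $k$ with $\operatorname{Re}k\ge0$. For regular $k$ the Dunkl kernel is defined by $T_\xi E_k(\cdot,y)=\langle\xi,y\rangle E_k(\cdot,y)$ and $E_k(0,y)=1$. It is holomorphic in $(k,x,y)$ for $x,y\in\mathbb C^N$, symmetric in $x,y$, and satisfies $E_k(tx,y)=E_k(x,ty)$. It has poles at all other $k$.

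**(F2)** [J1]. Let $\operatorname{Re}k\ge0$ and $w_k=\prod_{\alpha\in R_+}|\langle\alpha,\cdot\rangle|^{2k_\alpha}$. Then $c_k=\int e^{-|x|^2/2}w_k\,dx\ne0$. The tempered distribution $\omega_k=w_k/c_k$ satisfies

$$\omega_k(g\,T_\xi f)=-\omega_k(f\,T_\xi g)\qquad(f\in\mathcal S,\ g\in\mathcal O). \tag{2}$$

The Dunkl transform

$$D_kf(\lambda)=\omega_k\big(f\,E_k(-i\lambda,\cdot)\big) \tag{3}$$

is an automorphism of $\mathcal S$, and $D_k^2f(x)=f(-x)$. For $k\ge0$ it extends to a unitary operator on $L^2(w_k)$.

In Section 2 we continue $\omega_k$ analytically in $k$, so that (3) defines $D_k$ for every regular $k$. For a compactly supported distribution $u$, define its Dunkl and Fourier transforms by

$$\widetilde u(z)=u\big(E_k(-iz,\cdot)\big),\qquad \widehat u(z)=u\big(e^{-i\langle z,\cdot\rangle}\big).$$

For a nonempty compact set $S$, let $C^\infty_S$ and $\mathcal E'_S$ be the smooth functions and the distributions supported in $S$. Put $h_S(\xi)=\max_{y\in S}\langle\xi,y\rangle$. Let $\mathcal H_S$ be the Fréchet space of entire functions $F$ such that

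$$\sup_{z\in\mathbb C^N}(1+|z|)^{m}e^{-h_S(\operatorname{Im}z)}|F(z)|<\infty$$

for every $m\in\mathbb Z$. Let $\mathcal H^{\rm pol}_S$ be the space of entire functions for which this holds for some $m\in\mathbb Z$. For convex $S$, the classical Paley–Wiener–Schwartz theorem [Hö, Theorem 7.3.1] says that these are the Fourier images of $C_S^\infty$ and $\mathcal E'_S$. We write $B_r$ for the closed ball of radius $r$ about $0$.

### Previous results

Andersen and de Jeu [AJ1] gave an elementary proof that $D_kC^\infty_S=\mathcal H_S$ for $N=1$, $S=[-r,r]$ and $\operatorname{Re}k\ge0$. For $N=1$ and $k\ge0$ they also proved an $L^2$ version and Bang's formula [Ba] for $L^p$-functions.

De Jeu [J2, Conjecture 4.1] conjectured that $D_kC^\infty_S=\mathcal H_S$ for every $G$, every $k$ with $\operatorname{Re}k\ge0$, and every $G$-invariant compact convex $S$. He proved this in three cases:

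- $S$ is a ball;
- the $k_\alpha$ are positive integers;
- $G$ is a Weyl group and $S$ is an intersection of convex hulls of orbits.

Amri, Anker and Sifi [AAS] proved it for Weyl groups, $k\ge0$, and all invariant compact convex neighbourhoods of $0$. Their proof passes through the trigonometric theory, which needs a crystallographic root system. Proofs for general $G$ and $k\ge0$ were proposed by Trimèche, but de Jeu found them incorrect; see [J2, Remark 4.2] and [J3]. To my knowledge the conjecture has remained open for $H_3$, $H_4$ and the non-crystallographic dihedral groups.

### New results

**Theorem A.** *Let $G$ be any finite reflection group, $k$ any regular multiplicity, and $S$ any nonempty $G$-invariant compact convex set.*

1. *$D_k:C^\infty_S\to\mathcal H_S$ is a topological isomorphism.*
2. *$u\mapsto\widetilde u$ is a bijection $\mathcal E'_S\to\mathcal H_S^{\rm pol}$.*
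3. *If $k\ge0$, then $D_k$ maps $L^2(S,w_k)$ onto $\mathcal H_S^{\rm pol}\cap L^2(w_k)$.*

This proves the conjecture and extends it to every $k$ for which the Dunkl kernel is defined.

The next theorem identifies the exact class of sets. Let $G_k$ be generated by the $s_\alpha$ with $k_\alpha\neq0$, and put $C(y)=\operatorname{conv}(G_ky)$.

**Theorem B.** *Let $k$ be regular and let $S$ be any nonempty compact set. The following are equivalent:*

- (a) *$C(y)\subset S$ for every $y\in S$;*
- (b) *$\{\widetilde u:u\in\mathcal E'_S\}=\{\widehat u:u\in\mathcal E'_S\}$.*

*If they hold, then also $D_kC^\infty_S=\{\widehat f:f\in C_S^\infty\}$. In particular, for convex $S$, the conclusion of Theorem A(2) holds if and only if $S$ is $G_k$-invariant.*

Recall that Dunkl's intertwining operator $V_k$ is the degree-preserving automorphism of the polynomials with $E_k(x,z)=\sum_nV_k(\langle\cdot,z\rangle^n)(x)/n!$; see [DJO].

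**Corollary C.** *For every regular $k$, $V_k$ extends to a topological automorphism of $C^\infty(\mathbb R^N)$. The distributions $f\mapsto V_kf(x)$ and $f\mapsto V_k^{-1}f(x)$ are both supported in $C(x)$.*

For general $G$, the extension was known for $\operatorname{Re}k\ge0$, with supports in $B_{|x|}$ ([J2]; see also [RV]). The support statement for $V_k$ itself, for $k\ge0$, is due to Rösler [Rö].

Now let $\operatorname{Re}k\ge0$ and $L^p=L^p(|w_k|dx)$. For $f\in L^p$ define $\mathcal Df\in\mathcal S'$ by

$$\mathcal Df(\varphi)=\omega_k(f\,D_k\varphi), \tag{4}$$

where the right side is an absolutely convergent integral. For a polynomial $P$ and $f,g\in L^p$, the equation $P(T)f=g$ is understood weakly with respect to $w_k$. Equivalently, $\mathcal Dg=P(i\,\cdot)\mathcal Df$.

**Theorem D.** *Let $\operatorname{Re}k\ge0$, $1\le p\le\infty$, $0\ne f\in L^p$, and let $P$ be a complex polynomial, not necessarily invariant. If $\mathcal Df$ has compact support, then $P(T)^nf\in L^p$ for all $n$, and*

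$$\lim_{n\to\infty}\|P(T)^nf\|_p^{1/n}=\sup\{|P(i\lambda)|:\lambda\in\operatorname{supp}\mathcal Df\}. \tag{5}$$

*Without the support assumption, (5) holds in $[0,\infty]$ provided that all $P(T)^nf$ lie in $L^p$ and $|P(i\lambda)|\to\infty$ as $|\lambda|\to\infty$.*

For $k=0$ this is proved in [AJ2, §2] under the same hypotheses. For $k\ge0$, related real Paley–Wiener theorems are in [MT], and the translation estimates of [DH] provide another approach. The main novelty of Theorem D is the case of nonreal $k$, where unitarity and positivity are unavailable. For such $k$, [AJ1] treats only Schwartz functions on the line.

### The method

As in [AJ1], we avoid contour shifts and estimate iterated Dunkl operators. Under the *ordinary* Fourier transform, $\Delta_\alpha$ spreads a point mass at $y$ over the segment $[y,s_\alpha y]$. This preserves invariant convex sets and moves mass towards the origin. As a result, a product of $n$ such operators gains a factor $(n!)^{-1/2}$, so the reflection terms do not change the exponential growth rate of $e^{T_\zeta}$.

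## 2. The transform for regular multiplicities

For $\operatorname{Re}k\ge0$ the results of this section are known. The first lemma uses the shift-operator argument of Opdam and Heckman (cf. [Op]). Holomorphy of the normalized weight also appears in [Et].

**Lemma 1.** *The family $\omega_k$ extends to an entire family of tempered distributions, equicontinuous locally in $k$. The function $1/c_k$ extends to an entire function. Identity (2) holds for all $k$.*

*Proof.* Let $\pi=\prod_{\alpha\in R_+}\langle\alpha,\cdot\rangle$ and $d=|R_+|$. Let $f^G$ be the $G$-average of $f\in\mathcal S$. The function $\pi(T)f^G$ is anti-invariant, so it vanishes on every reflecting hyperplane. Division by a linear form is continuous from the Schwartz functions vanishing on its kernel to $\mathcal S$. Dividing by the factors of $\pi$ in turn, we see that

$$\Lambda_kf=(-1)^d\pi^{-1}\,\pi(T)f^G$$

defines a continuous operator on $\mathcal S$, polynomial in $k$.

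Let $b(k)$ be the constant $\pi(T)\pi$. For $\operatorname{Re}k\ge0$, (2) gives

$$b(k)\int fw_k=(-1)^d\int\big(\pi(T)f^G\big)\,\pi\, w_k=\int(\Lambda_kf)\,w_{k+1}.$$

Let $\gamma=e^{-|x|^2/2}$. Then $\pi(T)\gamma=q\gamma$, where $q$ is an anti-invariant polynomial with top-degree part $(-1)^d\pi$. Since $\pi$ divides $q$, we have $q=(-1)^d\pi$ and $\Lambda_k\gamma=\gamma$. Hence $b(k)c_k=c_{k+1}$ and $\omega_k=\omega_{k+1}\circ\Lambda_k$.

The formulas

$$\omega_k=\omega_{k+m}\circ\Lambda_{k+m-1}\circ\cdots\circ\Lambda_k,\qquad \frac1{c_k}=\frac{b(k)\cdots b(k+m-1)}{c_{k+m}}$$

now give consistent continuations to $\operatorname{Re}k>-m$, for $m=1,2,\dots$, with the stated properties. Identity (2) persists by analyticity. ∎

The next lemma adapts the differential inequality of [J1].

**Lemma 2.** *For regular $k$, $x\in\mathbb R^N$ and $z\in\mathbb C^N$,*

$$|\partial_x^\beta\partial_z^\nu E_k(-iz,x)|\le C_{\beta,\nu}(1+|x|)^{2\kappa+|\nu|}(1+|z|)^{2\kappa+|\beta|}\exp\max_{g\in G}\langle gx,\operatorname{Im}z\rangle,$$

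*with constants locally uniform in $k$.*

*Proof.* For $x,y\in\mathbb C^N$ put $a(x,y)=\max_g\operatorname{Re}\langle gx,y\rangle$. First let $|x|=|y|=1$ and $v_g(t)=E_k(tgx,y)$. The identity $\sum_jx_jT_j=\sum_jx_j\partial_j+\sum_{\alpha\in R_+} k_\alpha(1-s_\alpha)$ gives

$$v_g'=\langle gx,y\rangle v_g-\frac1t\sum_{\alpha\in R_+}k_\alpha(v_g-v_{s_\alpha g}).$$

So $|v|^2=\sum_g|v_g|^2$ satisfies $(|v|^2)'\le2\big(a(x,y)+2\kappa/t\big)|v|^2$. For $0\le t\le1$, $v$ is bounded by compactness, uniformly in $x,y$ and locally uniformly in $k$. Integrating from $t=1$ and rescaling, we obtain

$$|E_k(x,y)|\le C(1+|x||y|)^{2\kappa}e^{a(x,y)}\qquad(x,y\in\mathbb C^N).$$

Apply Cauchy's estimates with radii $(1+|y|)^{-1}$ in $x$ and $(1+|x|)^{-1}$ in $y$. On this polydisc $a$ changes by a bounded amount, and the lemma follows. ∎

**Proposition 3.** *Let $k$ be regular, and write $D=D_k$ and $\omega=\omega_k$.*

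1. *$D$ is a topological automorphism of $\mathcal S$, and*
$$D^2f=f(-\,\cdot),\qquad DT_\xi f=i\langle\xi,\cdot\rangle Df,\qquad T_\xi Df=-iD(\langle\xi,\cdot\rangle f).$$
2. *For $f,g\in\mathcal S$ and compactly supported $u$, we have $\omega(g\,Df)=\omega(f\,Dg)$ and $u(Df)=\omega(f\widetilde u)$.*
3. *$\operatorname{supp}(f\omega)=\operatorname{supp}f$ for every smooth $f$.*

*Proof.* (1) By Lemmas 1 and 2, $Df$ is smooth and

$$|\partial^\nu Df(\lambda)|\le q_\nu(f)(1+|\lambda|)^{\ell}.$$

Here $q_\nu$ is a continuous seminorm on $\mathcal S$, and $\ell$ is independent of $\nu$ and $f$. The intertwining relations follow from (2) and (F1). Applying the estimate to $T^\beta f$ bounds every $\partial^\nu(\lambda^\beta Df)$ with the same exponent $\ell$. So $D_k$ is continuous on $\mathcal S$, locally uniformly in $k$.

Suppose $k\mapsto g_k\in\mathcal S$ is locally bounded and pointwise holomorphic. Since bounded subsets of $\mathcal S$ are relatively compact, this map is continuous and satisfies Cauchy's formula in $\mathcal S$. Hence $k\mapsto\omega_k(g_k)$ is holomorphic. Using this twice, we see that $D_k^2f(x)$ is holomorphic on the connected set of regular $k$. By (F2) it equals $f(-x)$.

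(2) The function $f(x)g(\lambda)E_k(-i\lambda,x)$ lies in $\mathcal S(\mathbb R^{2N})$. Apply Fubini's theorem for $\omega\otimes\omega$. For the second identity use $\omega\otimes u$, with $g=1$ near $\operatorname{supp}u$.

(3) Off the reflecting hyperplanes, $\omega_k=(1/c_k)w_k$ by analytic continuation. If $1/c_k$ vanished, $D$ would annihilate all test functions supported there, contrary to (1). So $\omega$ is a nowhere vanishing smooth function on a dense open set. ∎

Formula (4) now defines $\mathcal Df$ for all regular $k$ and all $f\in\mathcal O$. By (2) and Proposition 3,

$$\mathcal D(T_\xi f)=i\langle\xi,\cdot\rangle\mathcal Df\quad(f\in\mathcal O),\qquad \mathcal Df=(Df)\,\omega\quad(f\in\mathcal S). \tag{6}$$

## 3. The Volterra estimate

In this section $k$ is arbitrary, and $S\subset B_r$ is nonempty, compact, convex and $G$-invariant. Put $e_y(x)=e^{i\langle x,y\rangle}$. For a complex measure $\mu$ on $S$ put

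$$\check\mu=\int e_y\,d\mu(y),\qquad[\mu]_m=\int|y|^m\,d|\mu|(y).$$

Let $\mathcal B(S)$ be the Banach space of the functions $\check\mu$, with norm $[\mu]_0$. Direct integration gives

$$\Delta_\alpha e_y=i\langle\alpha,y\rangle\int_0^1e_{y-t\langle\alpha,y\rangle\alpha}\,dt. \tag{7}$$

Integrals of this kind over root segments are Gutkin's integral-reflection operators [Gu].

For $y\in S$ the segment $[y,s_\alpha y]$ lies in $S$. Therefore $\Delta_\alpha\check\mu=(J_\alpha\mu)^\vee$, where $J_\alpha\mu$ is the measure on $S$ given by

$$\int\varphi\,d(J_\alpha\mu)=i\int\langle\alpha,y\rangle\int_0^1\varphi(y-t\langle\alpha,y\rangle\alpha)\,dt\,d\mu(y).$$

**Lemma 4.** *For every integer $m\ge0$,*

$$[J_\alpha\mu]_m\le\frac2{\sqrt{m+1}}\,[\mu]_{m+1}.$$

*Proof.* For $y\ne0$ put $b=|\langle\alpha,y\rangle|/|y|\le\sqrt2$. Then

$$|y-t\langle\alpha,y\rangle\alpha|^2=|y|^2\big(1-2b^2t(1-t)\big)\le|y|^2e^{-2b^2t(1-t)}.$$

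So it suffices to show that $\int_0^1be^{-mb^2t(1-t)}dt\le2/\sqrt{m+1}$. This is clear for $m=0$. For $m\ge1$, the inequality $be^{-cb^2}\le(2ec)^{-1/2}$ bounds the integral by

$$\frac1{\sqrt{2em}}\int_0^1\frac{dt}{\sqrt{t(1-t)}}=\frac\pi{\sqrt{2em}}\le\sqrt{\frac2m}\le\frac2{\sqrt{m+1}}.\qquad∎$$

Let $\tau_af=f(\cdot+a)$. For $\zeta\in\mathbb C^N$, a *$\zeta$-word of length $n$* is an operator

$$L=\tau_{t_0\zeta}\,\Delta_{\alpha_1}\tau_{t_1\zeta}\cdots\Delta_{\alpha_n}\tau_{t_n\zeta},\qquad t_j\ge0,\quad\sum t_j=1.$$

The operator $\tau_{t\zeta}$ multiplies $\mu$ by $e^{it\langle\zeta,\cdot\rangle}$, whose modulus on $S$ is at most $e^{th_S(-\operatorname{Im}\zeta)}$. Applying Lemma 4 with $m=0,1,\dots,n-1$ gives

$$\|L\check\mu\|_{\mathcal B(S)}\le e^{h_S(-\operatorname{Im}\zeta)}\frac{2^n}{\sqrt{n!}}\,[\mu]_n. \tag{8}$$

**Proposition 5.** *For every $\zeta\in\mathbb C^N$, the operator $T_\zeta$ is bounded on $\mathcal B(S)$, and*

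$$\|e^{T_\zeta}\|\le\exp\Big(h_S(-\operatorname{Im}\zeta)+3(\kappa r|\zeta|)^{2/3}\Big).$$

*Proof.* Write $T_\zeta=\partial_\zeta+Q$ with $Q=\sum_{\alpha\in R_+} k_\alpha\langle\alpha,\zeta\rangle\Delta_\alpha$. Both terms are bounded, and $e^{t\partial_\zeta}=\tau_{t\zeta}$. Iterating Duhamel's formula gives the Dyson series

$$e^{T_\zeta}=\sum_{n\ge0}\int_{\Sigma_n}\tau_{t_0\zeta}\,Q\,\tau_{t_1\zeta}\cdots Q\,\tau_{t_n\zeta}\;dt_1\cdots dt_n, \tag{9}$$

where the simplex $\Sigma_n=\{t_j\ge0,\ \sum_{j=0}^n t_j=1\}$ has volume $1/n!$. The integrand is a linear combination of $\zeta$-words of length $n$. The moduli of its coefficients sum to at most $(\sqrt2\kappa|\zeta|)^n$. By (8),

$$\|e^{T_\zeta}\|\le e^{h_S(-\operatorname{Im}\zeta)}\sum_{n\ge0}\frac{s^n}{(n!)^{3/2}},\qquad s=2\sqrt2\,\kappa r|\zeta|.$$

Finally,

$$\sum_{n\ge0}\frac{s^n}{(n!)^{3/2}}\le\Big(\sum_{n\ge0}\frac{s^{2n/3}}{n!}\Big)^{3/2}=\exp\big(\tfrac32s^{2/3}\big). \tag{10}$$

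This proves the proposition. ∎

## 4. Proof of Theorem A

**Step 1: if $f\in\mathcal B(S)$, then $\operatorname{supp}\mathcal Df\subset S$.**

Let $\lambda_0\notin S$. Choose $\xi\in\mathbb R^N$, $\varepsilon>0$ and a closed ball $U$ about $\lambda_0$ such that $\langle\xi,\cdot\rangle\ge h_S(\xi)+\varepsilon$ on $U$.

For $g\in\mathcal B(S)$ we have $\|\partial^\beta g\|_\infty\le r^{|\beta|}\|g\|_{\mathcal B(S)}$. Since $\omega$ is tempered and $D$ is continuous on $\mathcal S$, there are $C$ and $\ell$ with

$$|\mathcal Dg(\varphi)|\le C\|g\|_{\mathcal B(S)}\|\varphi\|_{C^\ell}\qquad(\varphi\in C^\infty_U).$$

We may therefore sum the exponential series in (6). This gives

$$\mathcal D(e^{T_\zeta}f)(\varphi)=\mathcal Df\big(e^{i\langle\zeta,\cdot\rangle}\varphi\big). \tag{11}$$

Take $\zeta=-it\xi$ with $t>0$. For $\varphi\in C_U^\infty$, Proposition 5 yields

$$|\mathcal Df(\varphi)|=\big|\mathcal D(e^{T_\zeta}f)\big(e^{-t\langle\xi,\cdot\rangle}\varphi\big)\big|\le C'e^{th_S(\xi)+C't^{2/3}}(1+t)^\ell e^{-t(h_S(\xi)+\varepsilon)}.$$

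The right side tends to $0$ as $t\to\infty$. So $\mathcal Df$ vanishes near $\lambda_0$.

**Step 2: $\mathcal H_S\subset DC^\infty_S$.**

Let $F\in\mathcal H_S$. By the classical theorem, $F=\widehat g$ with $g\in C_S^\infty$. Then $f=F(-\,\cdot)=D^2F$ lies in $\mathcal B(S)\cap\mathcal S$. By Step 1, (6) and Proposition 3(3), the function $Df=D^3F=D^{-1}F$ is supported in $S$.

**Step 3: the forward inclusions.**

Let $u\in\mathcal E'_S$ have order at most $\ell$. For $0<\delta\le1$ choose a smooth $\chi_\delta$ equal to $1$ near $S$, supported in $S+B_\delta$, with $|\partial^\beta\chi_\delta|\le C_\beta\delta^{-|\beta|}$. Evaluate $u$ on $\chi_\delta E_k(-iz,\cdot)$ with $\delta=(1+|z|)^{-1}$. Lemma 2 and the invariance of $S$ show that the entire function $\widetilde u$ satisfies

$$|\widetilde u(z)|\le C(1+|z|)^{2\kappa+\ell}e^{h_S(\operatorname{Im}z)}.$$

So $\widetilde u\in\mathcal H_S^{\rm pol}$. The map $u\mapsto\widetilde u$ is injective by Proposition 3(1) and (2).

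For $f\in C_S^\infty$ we have $Df=\widetilde{f\omega}$. In the estimate above, $\ell$ can then be chosen independently of $f$, and $C$ is bounded by a continuous seminorm of $f$. Apply the estimate to $T^\beta f\in C^\infty_S$, whose transform is $(iz)^\beta Df$. It follows that $D:C_S^\infty\to\mathcal H_S$ is continuous. It is injective, and it is surjective by Step 2. The open mapping theorem completes the proof of (1).

**Step 4: distributions.**

Let $F\in\mathcal H_S^{\rm pol}$. Its restriction to $\mathbb R^N$ lies in $\mathcal O$, so

$$u(\varphi)=\omega(F\,D^{-1}\varphi) \tag{12}$$

defines a tempered distribution. Fix $\rho\in C^\infty_{B_1}$ with $\rho\ge0$ and $\int\rho=1$. Then $F_\varepsilon=F\,\widehat\rho(\varepsilon\,\cdot)$ lies in $\mathcal H_{S+B_\varepsilon}$. By (1), $F_\varepsilon=Df_\varepsilon$ with $f_\varepsilon\in C^\infty_{S+B_\varepsilon}$. For $\varphi\in\mathcal S$,

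$$\omega(f_\varepsilon\varphi)=\omega(F_\varepsilon D^{-1}\varphi)\longrightarrow u(\varphi)\qquad(\varepsilon\to0).$$

Hence $\operatorname{supp}u\subset S$. Take $\varphi=\chi E_k(-iz,\cdot)$, where $\chi$ is a test function equal to $1$ near $S+B_1$. This gives $\widetilde u(z)=\lim F_\varepsilon(z)=F(z)$ and proves (2).

**Step 5: $L^2$.**

Let $k\ge0$. If $f\in L^2(S,w_k)$, then $Df=\widetilde{f\omega}$ lies in $\mathcal H_S^{\rm pol}\cap L^2(w_k)$. Conversely, let $F$ lie in this intersection. By Plancherel's theorem and Proposition 3(2), the distribution (12) equals $(D^{-1}F)\omega$. So $D^{-1}F$ vanishes almost everywhere outside $S$. ∎

## 5. Proofs of Theorem B and Corollary C

The roots with $k_\alpha\ne0$ form a root system with group $G_k$. Passing to it does not change $T_\xi$ or $E_k$. It does not change $\omega_k$ either, by analytic continuation within the multiplicities that vanish on the other roots. So we may assume that all $k_\alpha\ne0$ and $G=G_k$.

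**(a) implies (b).** By Theorem A for balls, there is a linear bijection $A$ of the compactly supported distributions with $\widehat{Au}=\widetilde u$. By Theorem A in general, $A$ and $A^{-1}$ preserve $\mathcal E'_K$ for every invariant compact convex $K$.

Let $u\in\mathcal E'_S$ and $\varepsilon>0$. Use a partition of unity to write $u$ as a finite sum of distributions $u_j$ supported in $y_j+B_\varepsilon$, with $y_j\in S$. Then

$$\operatorname{supp}A^{\pm1}u_j\subset C(y_j)+B_\varepsilon\subset S+B_\varepsilon.$$

As $\varepsilon$ is arbitrary, $A^{\pm1}u\in\mathcal E'_S$. This is (b). The same argument, with Theorem A(1), proves the assertion about $C_S^\infty$.

**(b) implies (a).** Since $iT_\xi\widetilde u=(\langle\xi,\cdot\rangle u)^\sim$, the space in (b) is stable under $T_\xi$. For $y\in S$ it contains $e^{-i\langle\cdot,y\rangle}$. By (7), $iT_\xi e^{-i\langle\cdot,y\rangle}$ is the Fourier transform of

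$$\langle\xi,y\rangle\delta_y+\sum_{\alpha\in R_+}k_\alpha\langle\alpha,\xi\rangle\langle\alpha,y\rangle\,\sigma_{\alpha,y},$$

where $\sigma_{\alpha,y}$ is the uniform probability measure on $[y,s_\alpha y]$. So this measure is supported in $S$. Choose $\xi$ off the reflecting hyperplanes. The nondegenerate segments have distinct directions, so no cancellation occurs. Therefore

$$[y,s_\alpha y]\subset S\qquad(y\in S,\ \alpha\in R). \tag{13}$$

In particular $S$ is $G$-invariant.

That (13) implies (a) is a form of the path lemma of Eaton and Perlman [EP]. Here is a proof. Let $\Gamma$ be the cone generated by the simple roots $\alpha_i$. We use the standard fact that, for dominant $y$ and $z$, we have $z\in C(y)$ if and only if $y-z\in\Gamma$.

By invariance it suffices to treat dominant $y\in S$ and dominant $z\in C(y)$. Among the dominant $v\in S$ with $v-z\in\Gamma$, choose one of least norm, and write $v-z=\sum c_i\alpha_i$. Suppose $v\ne z$. Since $\sum c_i\langle\alpha_i,v-z\rangle>0$, some $i$ has $c_i>0$ and $\langle\alpha_i,v\rangle>\langle\alpha_i,z\rangle\ge0$.

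For small $\varepsilon>0$, the point $v'=v-\varepsilon\alpha_i$ lies in $S$ by (13). It is dominant because $\langle\alpha_i,\alpha_j\rangle\le0$ for $j\neq i$. It also satisfies $v'-z\in\Gamma$ and $|v'|<|v|$. This contradicts minimality. Hence $z=v\in S$. ∎

**Proof of Corollary C.** By Theorem B there are $\mu_x,\nu_x\in\mathcal E'_{C(x)}$ with $\widehat{\mu_x}=\widetilde{\delta_x}$ and $\widetilde{\nu_x}=\widehat{\delta_x}$. Put $Vf(x)=\mu_x(f)$ and $Wf(x)=\nu_x(f)$. For $f\in\mathcal S$,

$$Vf(x)=(2\pi)^{-N}\int\widehat f(\lambda)E_k(i\lambda,x)\,d\lambda,\qquad Wf(x)=\omega\big(e^{-i\langle x,\cdot\rangle}D^{-1}f\big).$$

Both formulas define continuous maps $\mathcal S\to C^\infty$. The values of $Vf$ and $Wf$ on $B_r$ depend only on $f$ near $B_r$. So $V$ and $W$ are continuous operators on $C^\infty$.

By construction, $Ve^{\langle\cdot,z\rangle}=E_k(\cdot,z)$ and $WE_k(\cdot,z)=e^{\langle\cdot,z\rangle}$. Comparing Taylor coefficients in $z$ gives $V=V_k$ and $W=V_k^{-1}$ on polynomials. Polynomials are dense in $C^\infty$, so $V$ and $W$ are mutually inverse. ∎

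## 6. Proof of Theorem D

Throughout this section $\operatorname{Re}k\ge0$. We first dominate $f$ by a slowly varying function, using Peetre's maximal function. We then transfer the Volterra estimate to the corresponding weighted space.

Fix $r>0$ and $\psi\in\mathcal S$ with $\widehat\psi=1$ near $B_r$. Then $h=h*\psi$ for every $h\in\mathcal H^{\rm pol}_{B_r}$.

**Lemma 6.** *Let $0\ne f\in\mathcal H^{\rm pol}_{B_r}\cap L^p$. There are $M\ge0$ and a positive $G$-invariant function $m\in L^p$ such that*

$$|f|\le m,\qquad m(x+a)\le(1+|a|)^Mm(x)\quad(x,a\in\mathbb R^N).$$

*Proof.* For $p=\infty$ take a constant. Let $p<\infty$. Choose $M>2\kappa+N$ so large that

$$f^*(x)=\sup_y|f(y)|(1+|x-y|)^{-M}$$

is finite. Then $f^*(x+a)\le(1+|a|)^Mf^*(x)$, and $f=f*\psi$ gives $|\nabla f|\le Cf^*$.

Let $d\mu=|w_k|dx$. For $0<\eta\le1$ put

$$A(y)^p=\frac1{\mu(y+B_\eta)}\int_{y+B_\eta}|f|^p\,d\mu.$$

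The gradient bound gives $|f(y)|\le A(y)+C_1\eta f^*(y)$, with $C_1$ independent of $\eta$. Fix $\eta$ with $C_1\eta\le1/2$. Multiplying by $(1+|x-y|)^{-M}$ and taking the supremum, we get

$$f^*(x)\le2\sup_yA(y)(1+|x-y|)^{-M}.$$

Put $v(x)=\prod_{\alpha\in R_+}(1+|\langle\alpha,x\rangle|)^{2\operatorname{Re}k_\alpha}$. Then $|w_k|\le v$ and $v(x)\le Cv(y)(1+|x-y|)^{2\kappa}$. At least half of $y+B_\eta$, in Lebesgue measure, lies at distance at least $c>0$ from all the hyperplanes, with $c$ independent of $y$. Hence $\mu(y+B_\eta)\ge c'v(y)$. Combining these bounds,

$$f^*(x)^p|w_k(x)|\le C\int(1+|x-a|)^{2\kappa-Mp}|f(a)|^p\,d\mu(a).$$

Integration in $x$ shows that $f^*\in L^p$. Take $m(x)=\max_{g\in G}f^*(gx)$. ∎

For such an $m$, let $X$ be the space of $h\in\mathcal H^{\rm pol}_{B_r}$ with $\|h\|_X=\sup_{\mathbb R^N}|h|/m<\infty$. It is a Banach space, because norm convergence implies convergence in $\mathcal S'$, which preserves the condition $\operatorname{supp}\widehat h\subset B_r$. It is contained in $\mathcal O$ and embeds continuously in $L^p$.

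**Proposition 7.** *The $T_\xi$ are bounded on $X$, and $\|e^{T_\xi}\|_{X\to X}\le Ce^{C|\xi|^{2/3}}$ for $\xi\in\mathbb R^N$.*

*Proof.* Since $\partial_jh=h*\partial_j\psi$, each $\partial_j$ is bounded on $X$. The real linear maps $z\mapsto z-t\langle\alpha,z\rangle\alpha$, $0\le t\le 1$, are contractions. So the integral in (1) shows that $\Delta_\alpha$ preserves $\mathcal H^{\rm pol}_{B_r}$. It is bounded on $X$: use the quotient in (1) where $|\langle\alpha,x\rangle|\ge1$, and the integral elsewhere. Thus the Dyson series (9) is valid on $X$.

By (9) and (10), it suffices to prove that every $\xi$-word $L$ of length $n$ satisfies

$$\|L\|_{X\to X}\le\frac{C^{n+1}}{\sqrt{n!}}(1+|\xi|)^{N+M}. \tag{14}$$

Below, $C$ is independent of $n$, $\xi$, $L$ and $x$. Put $\ell=n+N+1$.

Applying (8) to a point mass gives $|Le_y(x)|\le(2|y|)^n/\sqrt{n!}$ for real $x,y$. For $g\in C_c^\infty$, the Fourier inversion integral converges in $C^\infty$, on which $L$ is continuous. Hence

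$$|Lg(x)|\le\frac{2^n}{\sqrt{n!}}\int|y|^n|\widehat g(y)|\,dy\le\frac{C^{n+1}}{\sqrt{n!}}\max_{|\beta|\le\ell}\|\partial^\beta g\|_{L^1(dx)}. \tag{15}$$

Also, for smooth $g$ we have $\operatorname{supp}\Delta_\alpha g\subset G\operatorname{supp}g$. Therefore

$$\operatorname{supp}Lg\subset G\operatorname{supp}g+B_{|\xi|}. \tag{16}$$

Fix $x$ and $h\in X$. With $\rho$ as in Section 4, define the Ehrenpreis cutoff

$$\chi=\mathbf 1_{Gx+B_{|\xi|+\ell+1}}*\underbrace{\rho*\cdots*\rho}_{\ell\text{ factors}}.$$

It equals $1$ on $Gx+B_{|\xi|+1}$ and is supported in $Gx+B_{|\xi|+2\ell+1}$. Placing at most one derivative on each factor $\rho$ gives $|\partial^\beta\chi|\le C^{|\beta|}$ for $|\beta|\le\ell$.

By (16), $Lh(x)=L(\chi h)(x)$. We have $|\partial^\beta h|\le C^{|\beta|}\|h\|_X\,m$. On $\operatorname{supp}\chi$ we have $m\le(|\xi|+2\ell+2)^Mm(x)$, since $m$ is $G$-invariant. Leibniz's rule now gives

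$$\max_{|\beta|\le\ell}\|\partial^\beta(\chi h)\|_{L^1(dx)}\le C^\ell(|\xi|+2\ell+2)^{N+M}m(x)\|h\|_X.$$

Insert this in (15), and absorb the powers of $\ell$ into $C^{n+1}$. This proves (14). ∎

Let $\varrho$ denote the right side of (5).

**The upper bound.** Suppose that $u=\mathcal Df$ is supported in $B_r$. For $\varphi\in\mathcal S$, Proposition 3 and the evenness of $w_k$ give

$$\omega(f\varphi)=u(D^{-1}\varphi)=\omega\big(\varphi\,\widetilde u(-\,\cdot)\big).$$

So $f=\widetilde u(-\,\cdot)$ almost everywhere, and we may assume $f\in\mathcal H^{\rm pol}_{B_r}$. Choose $m$ by Lemma 6, so that $f\in X$.

Let $\mathcal A$ be the Beurling algebra of functions $a$ with finite norm

$$\|a\|_{\mathcal A}=(2\pi)^{-N}\int|\widehat a(\xi)|\,e^{|\xi|^{3/4}}d\xi,$$

under pointwise multiplication. The weight is submultiplicative and subexponential, so the characters of $\mathcal A$ are the evaluations at points of $\mathbb R^N$. Gelfand's formula gives $\|a^n\|_{\mathcal A}^{1/n}\to\|a\|_\infty$.

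For $a\in\mathcal A\cap C_c^\infty$ put

$$f_a=(2\pi)^{-N}\int\widehat a(\xi)\,e^{T_\xi}f\,d\xi.$$

By Proposition 7 this integral converges in $X$, and $\|f_a\|_p\le C\|a\|_{\mathcal A}$ with $C$ independent of $a$. For each test function $\varphi$, the functional $h\mapsto\mathcal Dh(\varphi)$ is continuous on $X$. So (11) holds on $X$, and Fourier inversion gives $\mathcal Df_a=a\,\mathcal Df$.

Given $\varepsilon>0$, choose a compactly supported $\theta$ of Gevrey class $5/4$, with $0\le\theta\le1$, equal to $1$ near $\operatorname{supp}\mathcal Df$, and supported in $\{|P(i\lambda)|<\varrho+\varepsilon\}$. Such cutoffs exist by [Hö, §1.4]. The function $a=P(i\,\cdot)\theta$ is of the same Gevrey class. Hence $|\widehat a(\xi)|\le Ce^{-c|\xi|^{4/5}}$, and $a\in\mathcal A$.

Since $a^n\mathcal Df=P(i\,\cdot)^n\mathcal Df$, we have $P(T)^nf=f_{a^n}\in L^p$. Therefore

$$\limsup_{n\to\infty}\|P(T)^nf\|_p^{1/n}\le\|a\|_\infty\le\varrho+\varepsilon.$$

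**The lower bound.** This is the argument of [AJ1, AJ2]. It needs only that $P(T)^nf\in L^p$ for all $n$. Let $0<b<\varrho$. Choose $\varphi\in C_c^\infty$, supported in $\{|P(i\lambda)|>b\}$, with $\mathcal Df(\varphi)\ne0$. Put $\varphi_n=P(i\,\cdot)^{-n}\varphi$.

For each fixed $\ell$ we have $\|\varphi_n\|_{C^\ell}\le Cn^\ell b^{-n}$ for $n\geq1$. Let $p'$ be the conjugate exponent. By Hölder's inequality and the continuity of $D:\mathcal S\to L^{p'}$, there is an $\ell$ with

$$0<|\mathcal Df(\varphi)|=\big|\omega\big(P(T)^nf\cdot D\varphi_n\big)\big|\le Cn^\ell b^{-n}\|P(T)^nf\|_p.$$

Hence $\liminf\|P(T)^nf\|_p^{1/n}\ge\varrho$.

The two bounds prove (5) when $\mathcal Df$ has compact support. If the support is not compact and $|P(i\lambda)|\to\infty$, then $\varrho=\infty$, and the lower bound alone proves (5). ∎

## References

[AAS] B. Amri, J.-Ph. Anker, M. Sifi, *Three results in Dunkl analysis*, Colloq. Math. 118 (2010), 299–312.

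[AJ1] N. B. Andersen, M. de Jeu, *Elementary proofs of Paley–Wiener theorems for the Dunkl transform on the real line*, Int. Math. Res. Not. (2005); arXiv:math/0506345.

[AJ2] N. B. Andersen, M. de Jeu, *Real Paley–Wiener theorems and local spectral radius formulas*, Trans. Amer. Math. Soc. 362 (2010); arXiv:0804.3014.

[Ba] H. H. Bang, *A property of infinitely differentiable functions*, Proc. Amer. Math. Soc. 108 (1990).

[Du] C. F. Dunkl, *Differential-difference operators associated to reflection groups*, Trans. Amer. Math. Soc. 311 (1989).

[DJO] C. F. Dunkl, M. de Jeu, E. M. Opdam, *Singular polynomials for finite reflection groups*, Trans. Amer. Math. Soc. 346 (1994).

[DH] J. Dziubański, A. Hejna, *Hörmander's multiplier theorem for the Dunkl transform*, J. Funct. Anal. 277 (2019).

[EP] M. L. Eaton, M. D. Perlman, *Reflection groups, generalized Schur functions, and the geometry of majorization*, Ann. Probab. 5 (1977).

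[Et] P. Etingof, *Supports of irreducible spherical representations of rational Cherednik algebras of finite Coxeter groups*, Adv. Math. 229 (2012).

[Gu] E. Gutkin, *Integrable systems with delta-potential*, Duke Math. J. 49 (1982).

[Hö] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer.

[J1] M. de Jeu, *The Dunkl transform*, Invent. Math. 113 (1993).

[J2] M. de Jeu, *Paley–Wiener theorems for the Dunkl transform*, Trans. Amer. Math. Soc. 358 (2006), 4225–4250.

[J3] M. de Jeu, *Some remarks on another proof of geometrical Paley–Wiener theorems for the Dunkl transform*, arXiv:math/0406049.

[MT] H. Mejjaoli, K. Trimèche, *Real Paley–Wiener theorems for the Dunkl transform on $\mathbb R^d$*, arXiv:math/0507211.

[Op] E. M. Opdam, *Dunkl operators, Bessel functions and the discriminant of a finite Coxeter group*, Compositio Math. 85 (1993).

[Rö] M. Rösler, *Positivity of Dunkl's intertwining operator*, Duke Math. J. 98 (1999).

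[RV] M. Rösler, M. Voit, *Sonine formulas and intertwining operators in Dunkl theory*, arXiv:1902.02821.
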